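\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bussproofs}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\kms}{\mathsf{Km}(S)}
\newcommand{\kmsl}{\mathsf{Km}(S)\mathsf{L}}
\newcommand{\rel}{\mathcal{R}}
\newcommand{\sar}{\Rightarrow}
\newcommand{\lit}{\mathrm{Lit}}
\newcommand{\dia}[1]{\langle #1 \rangle}

\title{Lyndon Interpolation for Grammar Logics via Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of Lyon's theorem that all context-free grammar logics with converse have effective Lyndon interpolation. From a cut-free derivation of $\phi \to \psi$ we compute an interpolant $\chi$ together with cut-free derivations of $\phi \to \chi$ and $\chi \to \psi$. Earlier proofs with labelled or nested sequents introduce a new kind of interpolant, which has to be dualized or put into normal form. We record only a finite collection of formulae such that, however it is divided between the two halves of a sequent, one half becomes derivable. The proof consists of two short inductions, and weakening is the only admissible rule that it uses.
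\end{abstract}

\section{Introduction}

In 1957, Craig showed that a valid first-order implication $\phi \to \psi$ factors through a formula $\chi$ in the vocabulary common to $\phi$ and $\psi$~\cite{Cra57}. Lyndon added that $\chi$ can be made to respect polarities~\cite{Lyn59}. Maehara then obtained interpolants from cut-free derivations, by splitting every sequent into two halves and assigning it an interpolant inductively~\cite{Mae60}.

We are concerned with grammar logics~\cite{FP88}, which are multi-modal logics whose frame conditions are given by production rules. The context-free grammar logics with converse~\cite{DN05} include the basic tense logic and its reflexive, transitive, symmetric, and Euclidean extensions, as well as undecidable logics. Gor\'e and Nguyen proved effective Craig interpolation for regular grammar logics~\cite{GN05}. In his thesis, Lyon proved effective Lyndon interpolation for all context-free grammar logics with converse~\cite[Sect.~6.2]{Lyo21}, using a labelled form $\kmsl$ of the nested calculi of Tiu, Ianovski, and Gor\'e~\cite{TIG12}. This is the theorem that we reprove.

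A labelled sequent speaks about several worlds at once, so a single formula at a single world need not interpolate it. There are two established responses to this obstacle. Fitting and Kuznets~\cite{FK15,Kuz16} use \emph{multiformulae}, which combine labelled formulae by means of external connectives. These receive a semantics of their own and are converted into disjunctive or conjunctive normal form whenever a label is discharged. Correctness is checked semantically, and derivability is recovered by completeness (see~\cite{GJK26} for a survey). Lyon, Tiu, Gor\'e, and Clouston~\cite{LTGC20} use \emph{sets of sequents}, negated by an operation called the orthogonal. Their method also returns derivations of the two implications, and it is the one followed in~\cite{Lyo21} and extended in~\cite{Lyo26}. In the thesis it requires an auxiliary calculus, a modal operation on sets of sequents, and six lemmata, among them one on double orthogonals and two on turning sets of sequents back into formulae.

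There is also a model-theoretic route. Marx~\cite{Mar98} and Kracht~\cite{Kra} prove Craig interpolation for logics of Horn-definable frames, and Dvorkin~\cite{Dvo26} extends Marx's bisimulation product argument to Lyndon interpolation. That argument amalgamates canonical models. To obtain an interpolant and its derivations from it, one must add a completeness theorem for the calculus and a blind search.

Our observation is that \emph{the induction need not combine formulae with different labels at all}. It is enough to keep a finite multiset of labelled formulae, every partition of which makes one half of the sequent derivable. For the rules that discharge no label, we take the union of the multisets of the premises. When a label $u$ is discharged, we first fix a partition of the formulae at the other labels. What remains concerns $u$ alone and has an ordinary formula as its interpolant, so the usual modal step for the logic $\mathsf{K}$ applies. The proof therefore needs no external connectives, normal forms, orthogonals, auxiliary calculus, or models.

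Some ingredients are familiar from other settings. Reading an interpolant as a device that decides, for each assignment to the shared variables, which half of a problem can be refuted is standard in proof complexity~\cite{Kra97,Pud97}. The formula in Lem.~\ref{lem:one} is the monotone case distinction used there for resolution. The step from $\chi$ to $\dia{x}\chi$ is classical (see~\cite{Fit83}), and our partitions are a finite analogue of the maximal inseparable pairs of model-theoretic proofs (see~\cite{GM05}). Our contribution is to use partitions as the invariant of an induction on labelled derivations.

\paragraph{Outline of the Paper.} Sect.~\ref{sec:prelim} introduces the logics and their calculi. Sect.~\ref{sec:main} proves the interpolation theorem, and Sect.~\ref{sec:concl} concludes. The appendix contains the standard soundness and completeness argument, which is needed only to restate the theorem in terms of the logics. No result of~\cite{Lyo21} is assumed.

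\section{Preliminaries}\label{sec:prelim}

\subsection{Grammar Logics}

Fix a countable alphabet $\Sigma$ whose characters come in converse pairs $x, \overline{x}$, with $\overline{\overline{x}} = x$. The converse of a string $s = y_1 \cdots y_k$ is $\overline{s} := \overline{y}_k \cdots \overline{y}_1$. Fix also a set $S$, possibly infinite, of production rules $x \longrightarrow s$ with $x \in \Sigma$ and $s \in \Sigma^*$, such that $\overline{x} \longrightarrow \overline{s}$ belongs to $S$ whenever $x \longrightarrow s$ does. We write $L_S(x)$ for the set of strings obtainable from $x$ in zero or more rewriting steps. In particular, $x \in L_S(x)$.

\begin{definition}[Formulae, Literals]
Formulae are given by
$$
\phi ::= p \mid \neg p \mid \top \mid \bot \mid \phi \lor \phi \mid \phi \land \phi \mid \dia{x}\phi \mid [x]\phi
$$
where $p$ ranges over countably many propositional variables and $x \in \Sigma$. The negation $\neg\phi$ is obtained by exchanging $p$ with $\neg p$, $\top$ with $\bot$, $\lor$ with $\land$, and $\dia{x}$ with $[x]$, so that $\neg\neg\phi = \phi$. We put $\phi \to \psi := \neg\phi \lor \psi$. The \emph{literals} are the formulae $p$ and $\neg p$, and $\lit(\phi)$ is the set of literals from which $\phi$ is built. Thus $\lit(\neg p) = \{\neg p\}$ and $\lit(\top) = \lit(\bot) = \emptyset$.
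\end{definition}

\begin{definition}[The Logic $\kms$]
An \emph{$S$-model} is a Kripke model $(W, (r_x)_{x \in \Sigma}, V)$ in which $r_{\overline{x}}$ is the converse of $r_x$, and $r_s \subseteq r_x$ for every rule $x \longrightarrow s$ in $S$. Here $r_s$ is the composition of the relations along $s$, which is the identity if $s$ is empty. The modalities $\dia{x}$ and $[x]$ are interpreted by $r_x$ as usual. The logic $\kms$ is the set of formulae true at all worlds of all $S$-models.
\end{definition}

By the Sahlqvist completeness theorem~\cite[Thm.~4.42]{BRV01}, $\kms$ is also the normal modal logic axiomatized by $p \to [x]\dia{\overline{x}}p$ for $x \in \Sigma$ and $\dia{y_1} \cdots \dia{y_k}p \to \dia{x}p$ for $x \longrightarrow y_1 \cdots y_k$ in $S$.

\subsection{Labelled Calculi for Grammar Logics}

Let $w, u, v, \ldots$ range over a denumerable set of labels. A \emph{sequent} $\rel \sar \Gamma$ consists of a finite multiset $\rel$ of relational atoms $R_x wu$ and a finite multiset $\Gamma$ of labelled formulae $w:\phi$. A comma denotes multiset union. We write $\neg\Gamma$ for the result of negating each formula in $\Gamma$, and $\lit(\Gamma)$ for the set of literals of these formulae.

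An atom $R_x wu$ permits a step from $w$ to $u$ reading $x$, and a step from $u$ to $w$ reading $\overline{x}$. We say that $u$ is \emph{$x$-reachable from $w$ in $\rel$} iff some sequence of zero or more steps permitted by $\rel$ leads from $w$ to $u$ and reads a string in $L_S(x)$.

\begin{definition}[The Calculus $\kmsl$]
The initial sequents and rules are as follows:
\begin{gather*}
\frac{}{\rel \sar w:p,\, w:\neg p,\, \Gamma}\,(id)
\qquad
\frac{}{\rel \sar w:\top,\, \Gamma}\,(\top)
\\[1ex]
\frac{\rel \sar w:\alpha,\, w:\beta,\, \Gamma}{\rel \sar w:\alpha \lor \beta,\, \Gamma}\,(\lor)
\qquad
\frac{\rel \sar w:\alpha,\, \Gamma \qquad \rel \sar w:\beta,\, \Gamma}{\rel \sar w:\alpha \land \beta,\, \Gamma}\,(\land)
\\[1ex]
\frac{\rel, R_x wu \sar u:\alpha,\, \Gamma}{\rel \sar w:[x]\alpha,\, \Gamma}\,([x])
\qquad
\frac{\rel \sar w:\dia{x}\alpha,\, u:\alpha,\, \Gamma}{\rel \sar w:\dia{x}\alpha,\, \Gamma}\,(Pr_{\dia{x}})
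\end{gather*}
In $([x])$, the \emph{eigenvariable} $u$ must not occur in the conclusion. In $(Pr_{\dia{x}})$, the label $u$ must be $x$-reachable from $w$ in $\rel$. We write $\vdash \rel \sar \Gamma$ for derivability, and $\vdash w:\phi$ when $\rel$ is empty and $\Gamma$ is $w:\phi$.
\end{definition}

\begin{remark}
Interpolants must be allowed to contain constants that contribute no literals, as $p \land \neg p \to q \lor \neg q$ shows. In~\cite{Lyo21} the constants are abbreviations; we take them as primitive, as does~\cite{Lyo26}. Replacing $\top$ by $p \lor \neg p$ and $\bot$ by $\neg p \land p$ turns $(\top)$ into $(id)$ followed by $(\lor)$, and so turns our derivations into derivations of the original calculus.
\end{remark}

\begin{lemma}[Weakening]
A derivation of $\rel \sar \Gamma$ can be transformed into one of $\rel \sar \Gamma, \Gamma'$.
\end{lemma}

\begin{proof}
Rename the eigenvariables so that they avoid $\Gamma'$, and add $\Gamma'$ to every sequent. Reachability depends only on the relational atoms, so all inferences remain correct.
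\end{proof}

\section{Lyndon Interpolation via Partitions}\label{sec:main}

A \emph{split sequent} $\rel \sar \Gamma \mid \Delta$ is a sequent $\rel \sar \Gamma, \Delta$ whose formulae have been divided into a left and a right half. A \emph{partition} $(P,Q)$ of a multiset $\Theta$ places each occurrence of an element of $\Theta$ into exactly one of $P$ and $Q$, either of which may be empty.

\begin{definition}[Separator]\label{def:sep}
A finite multiset $\Theta$ of labelled formulae \emph{separates} $\rel \sar \Gamma \mid \Delta$ iff for every partition $(P,Q)$ of $\Theta$,
$$
\vdash \rel \sar \Gamma, P \qquad\text{or}\qquad \vdash \rel \sar \neg Q, \Delta.
$$
The separator $\Theta$ is \emph{shared} iff its labels occur in $\rel \sar \Gamma, \Delta$ and $\lit(\Theta) \subseteq \lit(\neg\Gamma) \cap \lit(\Delta)$.
\end{definition}

For computational purposes, a separator comes with a finite table that gives, for each partition, a derivation of one of the two sequents. The proofs below read and produce such tables, and never have to decide whether a sequent is derivable. Two facts are immediate from Def.~\ref{def:sep}:
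\begin{description}
\item[Symmetry.] If $\Theta$ is a shared separator of $\rel \sar \Gamma \mid \Delta$, then $\neg\Theta$ is a shared separator of $\rel \sar \Delta \mid \Gamma$.
\item[Restriction.] If $\Theta_0, \Theta_1$ separates $\rel \sar \Gamma \mid \Delta$ and $(P,Q)$ is a partition of $\Theta_0$, then $\Theta_1$ separates $\rel \sar \Gamma, P \mid \neg Q, \Delta$.
\end{description}

We first show that a separator with only one label yields an ordinary interpolant.

\begin{lemma}\label{lem:one}
If $u:\theta_1, \ldots, u:\theta_n$ separates $\rel \sar \Gamma \mid \Delta$, then there is a formula $\chi$, built from $\theta_1, \ldots, \theta_n, \top, \bot$ with $\lor$ and $\land$, such that $\vdash \rel \sar \Gamma, u:\chi$ and $\vdash \rel \sar u:\neg\chi, \Delta$.
\end{lemma}

\begin{proof}
We argue by induction on $n$.

\textit{Base case.} If $n = 0$, then $\vdash \rel \sar \Gamma$ or $\vdash \rel \sar \Delta$. Take $\chi := \bot$ in the first case and $\chi := \top$ in the second. One of the required sequents follows by weakening, and the other is an instance of $(\top)$.

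\textit{Inductive step.} By restriction, $u:\theta_1, \ldots, u:\theta_{n-1}$ separates both $\rel \sar \Gamma, u:\theta_n \mid \Delta$ and $\rel \sar \Gamma \mid u:\neg\theta_n, \Delta$. The induction hypothesis gives $\chi_1$ and $\chi_2$ with
\begin{align*}
&\text{(a)}\ \vdash \rel \sar \Gamma,\, u:\theta_n,\, u:\chi_1, &
&\text{(b)}\ \vdash \rel \sar u:\neg\chi_1,\, \Delta, \\
&\text{(c)}\ \vdash \rel \sar \Gamma,\, u:\chi_2, &
&\text{(d)}\ \vdash \rel \sar u:\neg\chi_2,\, u:\neg\theta_n,\, \Delta.
\end{align*}
Put $\chi := (\theta_n \lor \chi_1) \land \chi_2$, so that $\neg\chi = (\neg\theta_n \land \neg\chi_1) \lor \neg\chi_2$. Applying $(\lor)$ to (a), and then $(\land)$ with (c), gives $\rel \sar \Gamma, u:\chi$. Weakening (b) by $u:\neg\chi_2$, applying $(\land)$ with (d), and then applying $(\lor)$ gives $\rel \sar u:\neg\chi, \Delta$.
\end{proof}

Next, we extract a separator from a derivation.

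\begin{lemma}\label{lem:sep}
If $\vdash \rel \sar \Gamma, \Delta$, then $\rel \sar \Gamma \mid \Delta$ has a shared separator.
\end{lemma}

\begin{proof}
We argue by induction on the height of the derivation, for all splits at once.

\textit{Base case.} If $\rel \sar \Gamma$ or $\rel \sar \Delta$ is itself initial, take $\Theta$ to be empty. Otherwise, $w:\neg\ell \in \Gamma$ and $w:\ell \in \Delta$ for some label $w$ and literal $\ell$. Then $w:\ell$ is a shared separator, since $\rel \sar \Gamma, w:\ell$ and $\rel \sar w:\neg\ell, \Delta$ are both initial.

\textit{Inductive step.} By symmetry, we may assume that the principal formula of the last inference lies in $\Gamma$.

\smallskip
$(\lor)$, $(\land)$, $(Pr_{\dia{x}})$. Split the one or two premises as $\rel \sar \Gamma_i \mid \Delta$, with the auxiliary formulae on the left. Let $\Theta_i$ be their shared separators, and let $\Theta$ be the multiset union of the $\Theta_i$. A partition $(P,Q)$ of $\Theta$ induces partitions $(P_i,Q_i)$ of the $\Theta_i$. If $\vdash \rel \sar \neg Q_i, \Delta$ for some $i$, then $\vdash \rel \sar \neg Q, \Delta$ by weakening. Otherwise, $\vdash \rel \sar \Gamma_i, P_i$ for every $i$. We weaken these sequents to $\rel \sar \Gamma_i, P$ and apply the same rule, obtaining $\vdash \rel \sar \Gamma, P$. Thus $\Theta$ is a separator. It is shared because the premises contain no new labels and $\lit(\Gamma_i) \subseteq \lit(\Gamma)$.

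\smallskip
$([x])$. Let $\Gamma = \Gamma', w:[x]\alpha$, let $u$ be the eigenvariable, and put $\rel' := \rel, R_x wu$. The premise $\rel' \sar \Gamma', u:\alpha \mid \Delta$ has a shared separator. Write it as $\Theta_0, \Theta_u$, where $\Theta_u$ consists of all its formulae with label $u$.

Fix a partition $\pi = (P,Q)$ of $\Theta_0$. By restriction, $\Theta_u$ separates $\rel' \sar \Gamma', u:\alpha, P \mid \neg Q, \Delta$. Hence Lem.~\ref{lem:one} gives a formula $\chi_\pi$, with $\lit(\chi_\pi) \subseteq \lit(\Theta_u)$, for which the two top sequents below are derivable. Since $u$ does not occur in $\rel, \Gamma, \Delta, P, Q$, we may continue as shown, where $(wk)$ denotes weakening:
\begin{center}
\small
\AxiomC{$\rel' \sar \Gamma', u:\alpha, P, u:\chi_\pi$}
\RightLabel{$(wk)$}
\dashedLine
\UnaryInfC{$\rel' \sar \Gamma', u:\alpha, P, u:\chi_\pi, w:\dia{x}\chi_\pi$}
\RightLabel{$(Pr_{\dia{x}})$}
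\UnaryInfC{$\rel' \sar \Gamma', u:\alpha, P, w:\dia{x}\chi_\pi$}
\RightLabel{$([x])$}
\UnaryInfC{$\rel \sar \Gamma, P, w:\dia{x}\chi_\pi$}
\DisplayProof
\quad
\AxiomC{$\rel' \sar u:\neg\chi_\pi, \neg Q, \Delta$}
\RightLabel{$([x])$}
\UnaryInfC{$\rel \sar w:[x]\neg\chi_\pi, \neg Q, \Delta$}
\DisplayProof
\end{center}
The use of $(Pr_{\dia{x}})$ is correct because $R_x wu \in \rel'$ and $x \in L_S(x)$.

Now let $\Theta$ consist of $\Theta_0$ together with one new occurrence of $w:\dia{x}\chi_\pi$ for each partition $\pi$ of $\Theta_0$. A partition $(P',Q')$ of $\Theta$ restricts to some partition $\pi = (P,Q)$ of $\Theta_0$. Consider the new occurrence belonging to this $\pi$. If it lies in $P'$, then weakening the left conclusion gives $\vdash \rel \sar \Gamma, P'$. If it lies in $Q'$, then weakening the right conclusion gives $\vdash \rel \sar \neg Q', \Delta$, since $\neg\dia{x}\chi_\pi = [x]\neg\chi_\pi$. Thus $\Theta$ is a separator. It is shared because its labels are labels of the premise other than $u$, its literals occur in $\Theta_0, \Theta_u$, and $\lit(\Gamma', u:\alpha) = \lit(\Gamma)$.
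\end{proof}

\begin{example}
Let $\phi := p \land \dia{a}(q \land r)$ and $\psi := \dia{a}(q \land \dia{\overline{a}}p)$. The natural derivation of $\phi \to \psi$ has one $([a])$ inference, whose premise splits as
$$
R_a wu \sar w:\neg p,\ u:\neg q \lor \neg r \mid w:\psi.
$$
This is separated by $w:p, u:q$. If either formula is placed in $P$, the left half becomes derivable, and if both are placed in $Q$, the right half does. To discharge $u$, we consider the two partitions of $w:p$. Up to propositional simplification, $\chi_\pi$ is $\bot$ when $w:p \in P$, and is $q$ when $w:p \in Q$. The new separator is therefore $w:p,\ w:\dia{a}\bot,\ w:\dia{a}q$. It has only one label, and Lem.~\ref{lem:one} turns it into an interpolant equivalent to $p \land \dia{a}q$.
\end{example}

The interpolation theorem of~\cite[Sect.~6.2]{Lyo21} follows by combining the two lemmata.

\begin{theorem}\label{thm:main}
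If $\vdash w:\phi \to \psi$ in $\kmsl$, then there is a formula $\chi$ such that
\begin{enumerate}
\item[(i)] $\lit(\chi) \subseteq \lit(\phi) \cap \lit(\psi)$, and
\item[(ii)] $\vdash w:\phi \to \chi$ and $\vdash w:\chi \to \psi$ in $\kmsl$.
\end{enumerate}
Moreover, a single algorithm, independent of $S$, computes $\chi$ and both derivations in (ii) from the given derivation.
\end{theorem}

\begin{proof}
A derivation of $\sar w:\neg\phi \lor \psi$ can only end with $(\lor)$, so it contains a derivation of $\sar w:\neg\phi, w:\psi$. By Lem.~\ref{lem:sep}, the split sequent $\sar w:\neg\phi \mid w:\psi$ has a shared separator. All of its formulae have label $w$, and its literals lie in $\lit(\phi) \cap \lit(\psi)$. Lem.~\ref{lem:one} now gives a formula $\chi$ satisfying (i), with derivations of $\sar w:\neg\phi, w:\chi$ and $\sar w:\neg\chi, w:\psi$. Applying $(\lor)$ to each proves (ii).

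Both lemmata are proved by recursion on finite objects, and their case distinctions on derivability are read off the tables. Each $(Pr_{\dia{x}})$ inference of the output is either inherited from the input or justified by $x \in L_S(x)$. Hence the construction is an algorithm and never consults $S$.
\end{proof}

\begin{corollary}[Effective Lyndon Interpolation]
If $\phi \to \psi \in \kms$, then there is a formula $\chi$ with $\lit(\chi) \subseteq \lit(\phi) \cap \lit(\psi)$ such that $\phi \to \chi \in \kms$ and $\chi \to \psi \in \kms$. It can be computed from any $\kmsl$ derivation of $\phi \to \psi$ and, if $S$ is recursively enumerable, from $\phi$ and $\psi$ alone.
\end{corollary}

\begin{proof}
Combine Thm.~\ref{thm:main} with Prop.~\ref{prop:complete} in the appendix. If $S$ is recursively enumerable, then so is the set of derivations, and one for $\phi \to \psi$ can be found by enumeration.
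\end{proof}

\section{Conclusion and Future Work}\label{sec:concl}

We have obtained effective Lyndon interpolation for all context-free grammar logics with converse, including the witnessing derivations, from weakening and two inductions. The relation to the earlier syntactic method can be stated simply. The labelled formulae occurring in an interpolant in the sense of~\cite{LTGC20,Lyo21} form a separator, so a separator is what remains of such an interpolant when its Boolean structure is forgotten. Lem.~\ref{lem:sep} shows that the induction goes through without that structure, and hence without the operations that maintain it.

We make no claim about efficiency. A separator can grow exponentially at each $([x])$ inference, and it would be interesting to know how much of this growth is necessary. Also, as in~\cite{Lyo21}, the theorem restricts the literals of the interpolant but not its modal indices. The latter requirement, which fails for some grammar logics, is studied in~\cite{Lyo26}.

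\appendix
\section{Soundness and Completeness of $\kmsl$}

The following is known~\cite{TIG12,Lyo21}. We include the usual saturation argument to keep the paper self-contained.

\begin{proposition}\label{prop:complete}
$\vdash w:\phi$ iff $\phi \in \kms$.
\end{proposition}

\begin{proof}
\textit{Soundness.} Call $\rel \sar \Gamma$ \emph{falsifiable} iff there are an $S$-model and a map $I$ from labels to worlds such that $(I(v),I(u)) \in r_x$ for each $R_x vu \in \rel$, and $\theta$ is false at $I(v)$ for each $v:\theta \in \Gamma$. Initial sequents are not falsifiable, so it suffices to show that a falsifiable conclusion has a falsifiable premise. This is clear for $(\lor)$ and $(\land)$. For $([x])$, send the eigenvariable to an $r_x$-successor at which $\alpha$ is false. For $(Pr_{\dia{x}})$, a sequence of steps from $w$ to $u$ reading $s$ gives $(I(w),I(u)) \in r_s$, and $r_s \subseteq r_x$ for all $s \in L_S(x)$ by induction on the number of rewriting steps.

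\textit{Completeness.} Suppose that $\Lambda_0 := (\sar w:\phi)$ is underivable. List all pairs $(v:\theta,\, u)$ of a labelled formula and a label so that each pair appears infinitely often. Given an underivable sequent $\Lambda_n$, let $(v:\theta,\, u)$ be the $n$th pair. If $v:\theta$ occurs in $\Lambda_n$ and $\theta$ is a disjunction, conjunction, or box formula, apply the corresponding rule to it bottom-up. If $v:\theta$ occurs in $\Lambda_n$, $\theta = \dia{x}\alpha$, and $u$ is $x$-reachable from $v$, apply $(Pr_{\dia{x}})$ bottom-up to add $u:\alpha$. In these cases some premise is underivable, and we take it as $\Lambda_{n+1}$. In all other cases, $\Lambda_{n+1} := \Lambda_n$.

Let $\rel$ and $\Gamma$ be the sets of all relational atoms and all labelled formulae that occur in some $\Lambda_n$. Define a model whose worlds are the labels, with
$$
r_x := \{(v,u) \mid u \text{ is $x$-reachable from } v \text{ in } \rel\},
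\qquad
V(p) := \{v \mid v:\neg p \in \Gamma\}.
$$
Reversing a sequence of steps that reads $s \in L_S(x)$ gives one that reads $\overline{s} \in L_S(\overline{x})$, so $r_{\overline{x}}$ is the converse of $r_x$. If $x \longrightarrow y_1 \cdots y_k$ is in $S$, then $L_S(y_1) \cdots L_S(y_k) \subseteq L_S(x)$, so concatenating sequences gives $r_{y_1 \cdots y_k} \subseteq r_x$. We therefore have an $S$-model.

We show by induction on $\theta$ that $v:\theta \in \Gamma$ implies that $\theta$ is false at $v$. Literals are never removed and no $\Lambda_n$ is initial. Hence $\Gamma$ contains neither $v:\top$ nor both $v:p$ and $v:\neg p$, which settles literals and constants. A disjunction, conjunction, or box formula stays until its rule is applied, and this eventually happens. So $\Gamma$ contains both disjuncts, or one conjunct, or, for $\theta = [x]\alpha$, a formula $u:\alpha$ with $R_x vu \in \rel$. In each case the induction hypothesis applies. Finally, let $\theta = \dia{x}\alpha$ and $(v,u) \in r_x$. Diamond formulae and relational atoms are never removed, so from some stage on $v:\theta$ is present and $u$ is $x$-reachable from $v$. Thus $u:\alpha \in \Gamma$, and $\alpha$ is false at $u$. It follows that $\phi$ is false at $w$, whence $\phi \notin \kms$.
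\end{proof}

\end{document}
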